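\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exe}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}

\title[Fermat's principle at orthogonal receivers and lightlike interfaces]{Fermat's principle for cone structures at\\ orthogonal receivers and lightlike interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Javaloyes, Markvorsen, Pend\'as-Recondo and S\'anchez characterized the critical points of the arrival time across an interface between two cone structures, under two restrictions: the trajectory must not be orthogonal to the receiver, and it must be cone-transverse to the interface. We remove both restrictions wherever the interface does not change its causal character. Critical points are then always rays obeying Snell's law, for any number of refractions and reflections. Such a ray, if transverse to the interface and orthogonal to the receiver, is critical exactly when an orientation condition holds and the receiver escapes from its wavefront. Where the interface changes its causal character, Snell's law can fail even for global minimizers, and we find the law that replaces it at second-order contacts. The proofs use a fact of independent interest, also established here: every nonnegative smooth function of one variable is a finite sum of squares of smooth functions.
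\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper deals with the exceptional trajectories of Fermat's principle: those that arrive orthogonally at the receiver, and those that meet a lightlike interface along its lightlike direction. The space of trial curves can be singular at such a trajectory, so the linearized constraints no longer determine whether it is critical.

\subsection{Fermat's principle, Snell's law and two restrictions}
The relativistic Fermat principle of Kovner \cite{K90} and Perlick \cite{P90} identifies the light rays from an event to an observer with the critical points of the arrival time among lightlike curves. It was extended to sources and receivers of higher dimension in \cite{PP98}, to Finsler spacetimes in \cite{P06}, and to receivers of any causal character in \cite[\S~7]{CJS}. Snell's law for static anisotropic media was obtained in \cite{MP23}. See \cite{CJ26} for a recent survey.

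The closest earlier work is \cite{JMPS}, where an interface $\eta$ separates two cone structures. Its main result, \cite[Theorem~4.3]{JMPS}, says that a lightlike curve $\gamma$ from a source $P$ to a receiver $\alpha$ is critical if and only if it leaves $P$ orthogonally, is a cone geodesic in each medium and obeys Snell's law at $\eta$. Two restrictions are imposed \cite[Remark~4.5]{JMPS}:
\begin{itemize}
\item[(R1)] $\gamma$ is not orthogonal to $\alpha$;
\item[(R2)] for the necessity of the conditions, $\gamma$ is cone-transverse to $\eta$.
\end{itemize}
Restriction (R1) is present already for smooth Lorentzian metrics \cite[Theorem~7.4]{CJS}. To our knowledge, it has been removed only for special spacetimes with a Killing field, the receiver being one of its orbits \cite[Theorem~7.8]{CJS}. The examples in \cite{JMPS} show that the statement has to change if (R1) is dropped.

\subsection{Approach and main results}
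We keep the trial curves and the notion of critical point of \cite{JMPS}, but allow any finite number of refractions and reflections. A cone-transverse curve satisfying the three conditions above will be called a {\em Snell ray}.

The main result is Theorem~\ref{thm:main}. It makes no assumption on the receiver, and it applies to {\em every} trial curve when $\eta$ is timelike, spacelike or lightlike for each cone structure. It states the following.
\begin{itemize}
\item Every critical point is a Snell ray. Thus (R1) is not needed for this implication, and (R2) becomes a conclusion.
\item A Snell ray transverse to $\eta$ and orthogonal to $\alpha$ is critical if and only if it is {\em positive} (an orientation condition at each contact with $\eta$) and $\alpha$ {\em escapes} from it (a condition on a function of finitely many variables). For rays tangent to $\eta$ we obtain a second-order test.
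\item The critical points do not change if the variations are allowed to consist of causal curves.
\end{itemize}
For a positive transverse ray that is a nondegenerate minimizer, the criterion is the following (Corollary~\ref{cor:front}):
\begin{quote}
A ray orthogonal to the receiver is critical if and only if, arbitrarily near the arrival point, the receiver has points strictly in the past of the wavefront.
\end{quote}
This cannot be decided from the Taylor series of $\alpha$ (Example~\ref{ex:flat}). Receivers of higher dimension are covered as well (Corollary~\ref{cor:B}).

If $\eta$ changes its causal character, (R2) cannot simply be deleted: Example~\ref{ex:fan} exhibits global minimizers that violate Snell's law. Theorem~\ref{thm:change} gives the correct law for non-orthogonal receivers, except at incident contacts of order three or more. The cases left open are listed in Remark~\ref{rem:open}.

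\subsection{Methods and related ideas}
We ask which curves can be traced by the endpoint of a variation, and reduce this question to finitely many inequalities. Several ingredients are classical. Broken geodesics come from Morse theory \cite[\S~16]{Mil}, the covector in Lemma~\ref{lem:free} is Pontryagin's adjoint variable, and solving the lightlike condition for one coordinate is Perlick's device \cite{P90}. The role of the Hessian parallels the rigidity theory of abnormal extremals \cite{AS96}.

The main difficulty is to make a family of lightlike curves lose a prescribed amount of time $\psi(\omega)\geq0$, smoothly in the parameter $\omega$, when $\psi$ may vanish to infinite order. A small corner loses the square of a smooth function, so we need $\psi$ to be a finite sum of such squares. Whether this is always possible is recorded as an open problem by Korobenko and Sawyer \cite{KS}, who explain that a counterexample attributed to P.~Cohen has never appeared in print. Theorem~\ref{thm:sos} shows that it is always possible. We deduce it from Bony's theorem in finite regularity \cite{Bony}.

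\subsection{Outline of the paper}
\begin{itemize}
\item \S~\ref{sec:prelim} collects the local facts on cone structures.
\item \S~\ref{sec:setting} introduces trial curves, Snell rays and their generating functions.
\item \S~\ref{sec:fermat} constructs the variations and proves the main theorem.
\item \S~\ref{sec:change} treats interfaces that change their causal character.
\item Appendix~\ref{app:sos}, which is independent of the rest, proves the result on sums of squares.
\end{itemize}

\section{Preliminaries on cone structures}\label{sec:prelim}
Throughout, $Q$ is a manifold of dimension $n+1\geq3$, smooth means $C^\infty$, and submanifolds are embedded.

\subsection{Cones, orthogonality and geodesics}
A {\em cone structure} \cite{JS20} is a hypersurface $\C\subset TQ\setminus\mathbf{0}$, transverse to the fibers, such that each $\C_p$ bounds a salient open convex cone and is strongly convex except in the radial direction. Vectors in that open cone are {\em timelike}, those in $\C$ are {\em lightlike}, and both kinds are {\em causal}. We use the following facts from \cite[\S\S~2, 3, 5 and 6]{JS20}.

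There is a smooth, positively $2$-homogeneous function $L$ on $TQ\setminus\mathbf{0}$, whose fundamental tensor $g_v=\frac12\partial_y^2L(v)$ has signature $(+,-,\dots,-)$, and which is positive on timelike vectors and zero on $\C$. Near $\C$, the causal vectors are those with $L\geq0$. The {\em cone geodesics} are the reparametrizations of the lightlike geodesics of $L$. We write
\[
\ell_v:=g_v(v,\cdot)=\tfrac12\partial_yL(v).
\]
For $v\in\C_p$, the kernel of $\ell_v$ is $v^\perp:=T_v\C_p$, and $v$ is {\em orthogonal} to $w$, written $v\perp w$, if $w\in v^\perp$. The covector $\ell_v$ is positive on all causal vectors not proportional to $v$, and $g_v(w,w)<0$ for $w\in v^\perp\setminus\R v$. A hyperplane is {\em lightlike} if it equals some $v^\perp$.

There are a one-form $\theta$, positive on causal vectors, a timelike vector field $T$ with $\theta(T)=1$, and a Finsler metric $F$ on $\ker\theta$ such that
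\[
\rho(v):=F(\pi v)\,T+\pi v,\qquad \pi v:=v-\theta(v)T,
\]
is a smooth fiberwise retraction of a neighborhood of $\C$ onto $\C$. Its fiber derivative at $v\in\C$ is a projection onto $v^\perp$.

Let $\gamma_\omega$ be a variation by lightlike curves of a geodesic $\gamma$, with variational field $Z$. The Euler--Lagrange equations give $\frac{d}{dt}(\partial_yL\cdot Z)=\partial_\omega L(\dot\gamma_\omega)|_{\omega=0}=0$. Hence
\begin{equation}\label{eq:const}
\ell_{\dot\gamma}(Z)\ \text{ is constant along }\gamma.
\end{equation}

\subsection{The world function}
Every point has arbitrarily small {\em convex} neighborhoods $U$. Any two points $x\neq\bar x$ of $U$ are joined by a unique geodesic $\sigma:[0,1]\to U$, and $V(x,\bar x):=\dot\sigma(0)$ is smooth off the diagonal. If some piecewise smooth causal curve in $U$ goes from $x$ to $\bar x$, then $V(x,\bar x)$ is causal; see \cite[Theorems~4 and 6]{Min} and \cite[\S~6]{JS20}. In that case the {\em world function} $W:=L\circ V$ satisfies $W(x,\bar x)\geq0$. The first variation of the energy gives
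\begin{equation}\label{eq:dW}
dW(Z,\bar Z)=2\ell_{\dot\sigma(1)}(\bar Z)-2\ell_{\dot\sigma(0)}(Z).
\end{equation}
A {\em short arc} is a lightlike geodesic segment contained in such a set $U$. Points near its endpoints with $W(x,\bar x)=0$ are joined by a nearby lightlike geodesic.

\subsection{Hypersurfaces tangent to the cone}\label{sec:tangent}
Let $\eta=\{z=0\}$ be a hypersurface, with $dz\neq0$, and let $p\in\eta$. A vector $r\in\C_p$ is {\em $\C$-transverse} to $\eta$ if $r^\perp\neq T_p\eta$.

Suppose instead that $r^\perp=T_p\eta$. On the strongly convex section $\C_p\cap\{\theta=1\}$, the function $dz$ has a nondegenerate extremum, with value $0$, in the direction of $r$. By the Morse lemma with parameters, the sections $\C_x\cap\{\theta=1\}$ have a smooth local parametrization $\xi(x,w)$, $w\in\R^{n-1}$, with $\xi(p,0)=r/\theta(r)$ and
\begin{equation}\label{eq:normal}
dz(\xi(x,w))=h(x)+\nu|w|^2,\qquad \nu=\pm1,\quad h(p)=0.
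\end{equation}
Since $h(x)$ is the corresponding extreme value of $dz$, the hypersurface $\eta$ is lightlike at a nearby point $x\in\eta$ exactly when $h(x)=0$. If $r(\omega)\in\C_{x(\omega)}$ is a smooth curve with $r(0)=r$, then \eqref{eq:normal} yields
\begin{equation}\label{eq:dh}
\frac{d}{d\omega}\Big|_{0}dz(r(\omega))=\theta(r)\,dh(\dot x(0)).
\end{equation}

\section{General setting}\label{sec:setting}
A hypersurface $\eta$ separates $Q$ into open sets $Q_1,Q_2$ with common boundary $\eta$. As in \cite{JMPS}, each $\overline{Q}_\mu$ carries a cone structure $\C^\mu$ that extends smoothly a little beyond $\eta$. The symbols $\C$, $L$, $\ell$, $\perp$ and $W$ always refer to the medium of the curve under consideration.

\subsection{Trial curves and variations}
Fix $a=\tau_0<\dots<\tau_m=b$, an itinerary $\mu_1,\dots,\mu_m\in\{1,2\}$, a submanifold $P\subset Q_{\mu_1}$ (possibly a point) and an embedded curve $\alpha:I\to Q_{\mu_m}$, where $I$ is an open interval.

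\begin{defi}
Let $\N$ be the set of regular piecewise smooth curves $\gamma:[a,b]\to Q$ such that:
\begin{itemize}
\item $\gamma(a)\in P$, $\gamma(b)\in\alpha(I)$, and $\gamma(\tau_j)\in\eta$ for $0<j<m$;
\item each {\em leg} $\gamma|_{[\tau_{j-1},\tau_j]}$ is $\C^{\mu_j}$-lightlike and, apart from those points of $\eta$, lies in $Q_{\mu_j}$.
\end{itemize}
The {\em arrival time} is $\T[\gamma]:=\alpha^{-1}(\gamma(b))$. We write $q:=\gamma(b)$ and $s_0:=\T[\gamma]$.
\end{defi}

The itineraries $(1,2)$ and $(1,1)$ are the refraction and reflection problems of \cite{JMPS}. For $m=1$ the interface plays no role.

A {\em variation} is a continuous map $(\omega,t)\mapsto\gamma_\omega(t)$, with $\gamma_0=\gamma$, which is smooth on the strips of some finite subdivision of the $t$-interval. As in \cite{JMPS}, the subdivision may contain points where $\gamma$ is smooth. All statements about variations concern small $|\omega|$. A variation is {\em admissible} if $\gamma_\omega\in\N$, and $\gamma$ is {\em critical} if $\frac{d}{d\omega}|_0\T[\gamma_\omega]=0$ for every admissible variation. Reparametrizing the legs does not affect this notion, so legs that are cone geodesics will be parametrized as geodesics.

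\begin{defi}
A variation {\em respects the interface} if $\gamma_\omega(t)$ belongs to $\eta$, $Q_1$ or $Q_2$ whenever $\gamma(t)$ does. A piece $\gamma|_{[t',t'']}$ {\em follows} a pair $(c_0,c_1)$ of smooth curves through its endpoints if it has a variation by lightlike curves that respects the interface and satisfies $\gamma_\omega(t')=c_0(\omega)$, $\gamma_\omega(t'')=c_1(\omega)$. We say that $\gamma$ {\em follows} $c$ if it follows $(c_0,c)$ for some curve $c_0$ in $P$.
\end{defi}

By the inverse function theorem applied to $\omega\mapsto\T[\gamma_\omega]$,
\begin{equation}\label{eq:follow}
\gamma\ \text{is not critical}\iff\gamma\ \text{follows}\ \omega\mapsto\alpha(s_0+\omega).
\end{equation}

\subsection{Snell rays}
The next two definitions do not involve $\alpha$.

\begin{defi}
Consider the velocities $r=\dot\gamma(\tau_j^\pm)$, $0<j<m$. The curve $\gamma$ is
\begin{itemize}
\item {\em transverse} to $\eta$ if no such $r$ is tangent to $\eta$;
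\item {\em cone-transverse} if each $r$ is $\C$-transverse to $\eta$;
\item {\em tame} if, for each $r$, either $r$ is $\C$-transverse or $\eta$ is $\C$-lightlike in a neighborhood of $\gamma(\tau_j)$.
\end{itemize}
\end{defi}

Each property implies the next. If $\eta$ has constant causal character for each of $\C^1$ and $\C^2$, then all curves in $\N$ are tame.

\begin{defi}
Write $\ell(t^\pm):=\ell_{\dot\gamma(t^\pm)}$. A cone-transverse curve $\gamma$ is a {\em Snell ray} if its legs are cone geodesics, $\ell(a)$ vanishes on $T_{\gamma(a)}P$, and there are constants $\kappa_j\neq0$ with
\begin{equation}\label{eq:snell}
\ell(\tau_j^-)=\kappa_j\,\ell(\tau_j^+)\quad\text{on }T_{\gamma(\tau_j)}\eta,\qquad 0<j<m.
\end{equation}
It is {\em positive} if all $\kappa_j>0$.
\end{defi}

\begin{rem}
Equation~\eqref{eq:snell} says that $\dot\gamma(\tau_j^-)^\perp$ and $\dot\gamma(\tau_j^+)^\perp$ have the same intersection with $T\eta$, which is the law found in \cite{JMPS}. The sign of $\kappa_j$ depends only on the cones. It is positive if $T_{\gamma(\tau_j)}\eta$ contains a vector that is timelike for both legs. For a transverse refraction, $\kappa_j>0$ is the straight orientation of \cite[Definition~6.5]{JMPS}.
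\end{rem}

\subsection{The generating function}\label{sec:gen}
Let $\gamma$ be cone-transverse, with geodesic legs. Choose a subdivision $a=t_0<\dots<t_N=b$ that contains the $\tau_j$ and cuts each leg into at least two short arcs. Let $U_i$ be a convex set containing the $i$-th arc, with world function $W_i$.

Put $H_0:=P$. For $0<i<N$, put $H_i:=\eta$ if $t_i$ is some $\tau_j$, and otherwise let $H_i$ be a hypersurface through $\gamma(t_i)$ transverse to $\dot\gamma(t_i)$. In both cases $\ell(t_i^\pm)$ is nonzero on $TH_i$. Set $M:=H_0\times\dots\times H_{N-1}$. Near the base point $(\gamma(t_0),\dots,\gamma(t_N))$ of $M\times Q$, define
\[
\Omega_i(x_0,\dots,x_N):=\frac{W_i(x_{i-1},x_i)}{2(t_i-t_{i-1})},\qquad 1\leq i\leq N.
\]
At the base point, $\Omega_i=0$ and, by \eqref{eq:dW},
\begin{equation}\label{eq:dOmega}
d\Omega_i(Z_0,\dots,Z_N)=\ell(t_i^-)(Z_i)-\ell(t_{i-1}^+)(Z_{i-1}).
\end{equation}
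This system is triangular, so $d\Omega_1,\dots,d\Omega_{N-1}$ are independent on $M$. Therefore
\[
K:=\{\Omega_1=\dots=\Omega_{N-1}=0\}\subset M
\]
is a manifold near its base point $k_0$. Its points represent broken lightlike geodesics that start on $P$. We identify $M$ locally with a product, with coordinates $(k,e)$, where $k\in K$, $e_i=\Omega_i$ for $i<N$, and $K=\{e=0\}$.

\begin{lemma}\label{lem:mult}
The differentials $d\Omega_1,\dots,d\Omega_N$ are dependent on $M\times\{q\}$ if and only if $\gamma$ is a Snell ray. In that case there are nonzero numbers $\lambda_i$, with $\lambda_N=1$, such that
\begin{equation}\label{eq:mult}
\sum_{i=1}^N\lambda_i\,d\Omega_i=\ell(b)(Z_N)\quad\text{on }M\times Q.
\end{equation}
They are all positive if and only if $\gamma$ is positive.
\end{lemma}
\begin{proof}
By \eqref{eq:dOmega}, $\sum\lambda_id\Omega_i$ vanishes on $M\times\{q\}$ exactly when $\lambda_1\ell(a)=0$ on $TP$ and $\lambda_i\ell(t_i^-)=\lambda_{i+1}\ell(t_i^+)$ on $TH_i$ for $0<i<N$. Thus a nontrivial relation has all $\lambda_i\neq0$. Inside a leg the condition reads $\lambda_i=\lambda_{i+1}$. At $t_i=\tau_j$ it is \eqref{eq:snell}, with $\kappa_j=\lambda_{i+1}/\lambda_i$.
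\end{proof}

\begin{defi}
The {\em generating function} of a Snell ray is $\Phi(k,x):=\Omega_N(k,0,x)$, defined near $(k_0,q)\in K\times Q$. Put $\Psi(k,s):=\Phi(k,\alpha(s))$. The receiver $\alpha$ {\em escapes} from $\gamma$ if there is no smooth curve $k(s)$ in $K$ such that $k(s_0)=k_0$ and $\Psi(k(s),s)\geq0$ for all $s$ near $s_0$.
\end{defi}

Geometrically, $\Phi(k,x)\geq0$ means that $x$ is in the local causal future of the last vertex of $k$. By \eqref{eq:mult}, at the base point
\begin{equation}\label{eq:dPhi}
\partial_k\Phi=0,\qquad\partial_x\Phi=\ell(b),\qquad\partial\Omega_N/\partial e_i=-\lambda_i.
\end{equation}
If $\dot\gamma(b)\perp\dot\alpha(s_0)$, then $(k_0,s_0)$ is a critical point of $\Psi$, and $\operatorname{Hess}\Psi$ denotes the Hessian quadratic form there.

\section{Fermat's principle}\label{sec:fermat}

\subsection{Construction of variations}
Lemmas~\ref{lem:free} and \ref{lem:squares} concern a single cone structure and ignore the interface.

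\begin{lemma}\label{lem:free}
Let $\gamma:[t',t'']\to Q$ be a piecewise smooth lightlike curve that is not a cone geodesic. For every smooth curve $c$ with $c(0)=\gamma(t'')$, there is a variation by lightlike curves with fixed initial point and final point $c(\omega)$.
\end{lemma}
\begin{proof}
On each smooth piece, extend $\dot\gamma$ to a time-dependent vector field $Y_t$, and put $X_t:=\rho(Y_t)$. Let $R_t$ be the differential at $\gamma(t)$ of the flow of $X$ from time $t$ to time $t''$. For a time-dependent field $E_t$ supported in the interior of one piece, solve $\dot x=\rho(Y_t+\varepsilon E_t)$ with $x(t')=\gamma(t')$. The derivative of $x(t'')$ at $\varepsilon=0$ is $\int R_t\,d\rho(E_t)\,dt$. If these vectors span $T_{\gamma(t'')}Q$, choose $n+1$ fields $E$ that give a basis, and conclude by the inverse function theorem.

Otherwise a covector $\lambda\neq0$ annihilates all of them. Then $\lambda(t):=\lambda\circ R_t$ is continuous, never zero, and annihilates $\dot\gamma(t)^\perp$. So $\lambda(t)=f(t)\,\partial_yL(\dot\gamma(t))$, with $f$ smooth and nonzero on each piece. At a break the two velocities have the same orthogonal hyperplane, so they are positively proportional. It follows that $f$ has constant sign, say positive, and that $f\dot\gamma$ is continuous.

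In coordinates, $\dot\lambda=-\lambda\,\partial_xX$. Differentiating $L(x,X_t(x))=0$ gives $\partial_xL+\partial_yL\,\partial_xX=0$. Hence
\[
\frac{d}{dt}\big(f\,\partial_yL(\dot\gamma)\big)=f\,\partial_xL(\dot\gamma).
\]
By homogeneity, this is the geodesic equation for the parameter $s$ with $ds=dt/f$. In this parameter $\gamma$ is $C^1$, so it is a geodesic, a contradiction.
\end{proof}

\begin{lemma}\label{lem:end}
Let a leg of $\gamma\in\N$ in $Q_\mu$ end at $p=\gamma(\tau)\in\eta$ with velocity $r$.
\begin{itemize}
\item[(i)] Suppose that $r$ is $\C$-transverse or that $\eta$ is lightlike near $p$. Then there is a smooth family of lightlike curves $y(x,\cdot):[\tau-\delta,\tau]\to Q$, for $x\in\eta$ near $p$, with $y(p,\cdot)=\gamma$, $y(x,\tau)=x$, and $y(x,t)\in Q_\mu$ for $t<\tau$.
\item[(ii)] If $\eta$ is lightlike near $p$ and $r$ is not $\C$-transverse, the leg is not a cone geodesic.
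\end{itemize}
The analogous statements hold for a leg that starts on $\eta$.
\end{lemma}
\begin{proof}
If $r$ is $\C$-transverse, choose coordinates with $\eta=\{x^n=0\}$ and $\ell_r(\partial_0)>0$. Near $r$, the causal vectors are described by an inequality
\begin{equation}\label{eq:graph}
\dot x^0\geq G(x,\dot x^1,\dots,\dot x^n),
\end{equation}
with $G$ smooth and with equality for lightlike vectors. Put $y^i(x,t):=x^i+\gamma^i(t)-\gamma^i(\tau)$ for $i\geq1$, and obtain $y^0$ by solving the equality in \eqref{eq:graph} with $y^0(x,\tau)=x^0$. Since $y^n=\gamma^n$, this gives (i).

Now let $r^\perp=T_p\eta$, with $\eta$ lightlike near $p$. In \eqref{eq:normal} we have $h=zf$ for a smooth function $f$. Along any lightlike curve of the form $\dot y=\beta(t)\,\xi(y,w(t))$, with $\beta>0$, the function $\zeta=z\circ y$ satisfies
\begin{equation}\label{eq:zeta}
\dot\zeta=\beta\big(f(y)\,\zeta+\nu|w|^2\big).
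\end{equation}
Write $\gamma$ in this form near $\tau$, and let $y(x,\cdot)$ be the solution with the same $\beta,w$ and with $y(x,\tau)=x$. By \eqref{eq:zeta}, $\zeta(t)$ is $-\nu$ times the integral of $|w|^2$ over $[t,\tau]$ against a positive weight. Its sign is therefore independent of $x$, which proves (i).

Statement (ii) is the known fact that lightlike hypersurfaces are ruled by cone geodesics (see \cite{JP22}); here is a short proof. The integral curve of $\xi(\cdot,0)$ through $p$ stays in $\eta$, by \eqref{eq:zeta}. The same equation shows that its lightlike variations with fixed initial point stay in $\{\nu z\geq0\}$. By Lemma~\ref{lem:free} it is a cone geodesic. So the geodesic with velocity $r$ lies in $\eta$ near $p$, and it cannot coincide with the leg.

For a leg starting on $\eta$, solve the same equations forward from $\tau$.
\end{proof}

\begin{lemma}\label{lem:squares}
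Let $\sigma:[0,1]\to U$ be a short arc, and let $x(\omega)$, $\bar x(\omega)$ be smooth curves through its endpoints with $W(x(\omega),\bar x(\omega))\geq0$. Then $\sigma$ has a variation by broken lightlike geodesics from $x(\omega)$ to $\bar x(\omega)$.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:sos}, near $\omega=0$ we can write $W(x(\omega),\bar x(\omega))=g_1^2+\dots+g_l^2$ with $g_i$ smooth. Necessarily $g_i(0)=0$. We use induction on $l$. If $l=0$, take the geodesics from $x(\omega)$ to $\bar x(\omega)$.

Let $v:=\dot\sigma(0)$. As $n\geq2$, there is a vector field $Y$ whose value at $\sigma(0)$ lies in $v^\perp\setminus\R v$. For $(x,\bar x)$ near the endpoints of $\sigma$ and small $r,\varepsilon$, put
\[
y(x,\bar x,r):=\exp_x\big(\varepsilon\,\rho(V(x,\bar x)+rY)\big),\qquad S(x,\bar x,r):=W(y,\bar x).
\]
For $\varepsilon>0$, the point $y$ is reached from $x$ by a lightlike geodesic.

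Take first $(x,\bar x)=(\sigma(0),\sigma(1))$, and let $v(r):=\rho(v+rY)$. At $\varepsilon=0$ we have $S=0$ and, by \eqref{eq:dW}, $\partial_\varepsilon S=-2\ell_v(v(r))$. Differentiating $L(v(r))=0$ twice gives $\ell_v(v''(0))=-g_v(Y,Y)$. Therefore
\[
\partial_r^2S|_{r=0}=2\varepsilon\,g_v(Y,Y)+O(\varepsilon^2)<0
\]
for a small $\varepsilon>0$, which we now fix.

Whenever $W(x,\bar x)=0$, we have $S=0$ at $r=0$. We also have $\partial_rS=0$ there, by \eqref{eq:dW} and by \eqref{eq:const} applied to the lightlike geodesics issuing from $x$. So the critical value $S_*(x,\bar x)$ of $S(x,\bar x,\cdot)$ vanishes on the regular hypersurface $\{W=0\}$, and $S_*=\beta W$ with $\beta$ smooth. The same two formulas give $\partial_{\bar x}S_*=2(1-\varepsilon)\ell_{\dot\sigma(1)}$ at the base point. Thus $\beta=1-\varepsilon>0$ there. The Morse lemma with parameters replaces $r$ by a coordinate $\varrho$ in which
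\[
S=\beta W-\varrho^2.
\]
Choose $\varrho=\sqrt\beta\,g_1(\omega)$. This yields a smooth curve $y(\omega)$ through $\sigma(\varepsilon)$ with $W(y(\omega),\bar x(\omega))=\beta(g_2^2+\dots+g_l^2)$. The induction hypothesis applies to $\sigma|_{[\varepsilon,1]}$.
\end{proof}

\begin{lemma}\label{lem:arc}
Let $\sigma$ be a short arc contained in a leg of $\gamma\in\N$. Assume that at most one endpoint of $\sigma$ lies on $\eta$, and that $\sigma$ is $\C$-transverse there. Let $x(\omega)$, $\bar x(\omega)$ be smooth curves through the endpoints, each contained in $\eta$ if its base point is. Put $\psi(\omega):=W(x(\omega),\bar x(\omega))$. Then $\sigma$ follows $(x,\bar x)$ in each of these cases:
\begin{itemize}
\item[(a)] $\psi\geq0$, and $\sigma$ is not tangent to $\eta$;
\item[(b)] $\psi'(0)=0<\psi''(0)$;
\item[(c)] $\sigma$ has a variation $\sigma_\omega$ by causal curves, with these endpoints, that respects the interface.
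\end{itemize}
\end{lemma}
\begin{proof}
In case (a), the variation of Lemma~\ref{lem:squares} respects the interface, by compactness and transversality. Both (b) and (c) imply $\psi\geq0$. So we may assume that $\sigma$ is tangent to $\eta$, say at its final parameter $\tau$.

(b) With $y$ as in Lemma~\ref{lem:end}(i), put $\psi_\delta(\omega):=W\big(x(\omega),y(\bar x(\omega),\tau-\delta)\big)$. Then $\psi_\delta(0)=0$, and $\psi_\delta'(0)=0$ by \eqref{eq:const} and \eqref{eq:dW}. Since $\psi_0=\psi$, continuity gives $\psi_\delta''(0)>0$ for small $\delta>0$. Use (a) up to $\tau-\delta$, and the curves $y(\bar x(\omega),\cdot)$ afterwards.

(c) Work in the coordinates of \eqref{eq:graph} on a small interval $[\tau-\delta,\tau]$. Keep $\sigma_\omega^1,\dots,\sigma_\omega^n$, and replace $\sigma_\omega^0$ by the solution of the equality in \eqref{eq:graph} with the same value at $\tau$. The new curves are lightlike and respect the interface. By the comparison theorem for scalar equations, the new point at $\tau-\delta$ is $\sigma_\omega(\tau-\delta)$ with its $x^0$-coordinate increased by a nonnegative amount. Now $W(x(\omega),\sigma_\omega(\tau-\delta))\geq0$, and $W(x(\omega),\cdot)$ increases with $x^0$ by \eqref{eq:dW}. Hence (a) applies up to $\tau-\delta$.

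At an initial endpoint, the proof of (b) is the same. In (c) the $x^0$-coordinate at $\tau+\delta$ does not increase, and $W(\cdot,\bar x(\omega))$ is decreasing in $x^0$.
\end{proof}

\subsection{The critical points}
We can now describe the curves that $\gamma$ follows.

\begin{prop}\label{prop:all}
A tame curve $\gamma$ that is not a Snell ray follows every smooth curve $c$ with $c(0)=q$.
\end{prop}
\begin{proof}
Suppose first that all legs are cone geodesics. By Lemma~\ref{lem:end}(ii), $\gamma$ is cone-transverse, and by Lemma~\ref{lem:mult} the $d\Omega_i$ are independent on $M\times\{q\}$. The implicit function theorem provides a smooth curve $x(\omega)$ in $M$ with $\Omega_i(x(\omega),c(\omega))=\omega^2$ for all $i$. Apply Lemma~\ref{lem:arc}(b) to each arc.

Otherwise, let the $j$-th leg be the last one that is not a cone geodesic. Then it has a subarc on some $[t',t'']\subset(\tau_{j-1},\tau_j)$ that is not a cone geodesic, and $t''$ may be moved as close to $\tau_j$ as we wish. If $j=m$, keep $\gamma|_{[a,t']}$ fixed and apply Lemma~\ref{lem:free} on $[t',b]$.

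If $j<m$, the later legs are cone geodesics, so they are $\C$-transverse at all their endpoints on $\eta$. Carry out the construction of \S~\ref{sec:gen} for $\gamma|_{[\tau_j,b]}$, with $H_0=\eta$. Since $\ell(\tau_j^+)$ does not vanish on $T\eta$, the differentials are again independent. As above, $\gamma|_{[\tau_j,b]}$ follows $(c_0,c)$ for some curve $c_0$ in $\eta$. Extend this variation to $[t'',\tau_j]$ by Lemma~\ref{lem:end}(i), to $[t',t'']$ by Lemma~\ref{lem:free}, and to $[a,t']$ by keeping $\gamma$ fixed.
\end{proof}

\begin{prop}\label{prop:gen}
Let $\gamma$ be a positive Snell ray and $c$ a smooth curve with $c(0)=q$. If $\gamma$ follows $c$, there is a smooth curve $k(\omega)$ in $K$ with
\[
k(0)=k_0,\qquad\Phi(k(\omega),c(\omega))\geq0.
\]
The converse holds if $\gamma$ is transverse to $\eta$.
\end{prop}
\begin{proof}
Let $\gamma_\omega$ be the variation. If $t_i$ is one of $\tau_0,\dots,\tau_m$, put $x_i(\omega):=\gamma_\omega(t_i)$. Otherwise, fix a small $\varepsilon>0$, and let $x_i(\omega)$ be the point where $H_i$ meets the geodesic from $\gamma_\omega(t_i-\varepsilon)$ to $\gamma_\omega(t_i+\varepsilon)$. This geodesic is causal, and $x_i$ is smooth even if the variation breaks at $t_i$.

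The points $x_{i-1}(\omega)$ and $x_i(\omega)$ are joined by a causal curve in $U_i$, so $\Omega_i\geq0$ for all $i$. Write $(x_0,\dots,x_{N-1})=(k(\omega),e(\omega))$, where now $e_i(\omega)\geq0$. By \eqref{eq:dPhi} and positivity, $\Omega_N$ is decreasing in each $e_i$ near the base point. Hence
\[
\Phi(k,c)=\Omega_N(k,0,c)\geq\Omega_N(k,e,c)\geq0.
\]
For the converse, apply Lemma~\ref{lem:arc}(a) to each arc, using the vertices of $k(\omega)$ and the point $c(\omega)$.
\end{proof}

\begin{thm}[Fermat's principle for arbitrary receivers]\label{thm:main}
Let $\gamma\in\N$ be tame. This is automatic if $\eta$ has constant causal character for each cone structure.
\begin{itemize}
\item[(I)] If $\gamma$ is critical, then it is a Snell ray. In particular, it is cone-transverse.
\item[(II)] If $\gamma$ is a Snell ray and $\dot\gamma(b)\not\perp\dot\alpha(s_0)$, then $\gamma$ is critical.
\item[(III)] Let $\gamma$ be a Snell ray with $\dot\gamma(b)\perp\dot\alpha(s_0)$.
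\begin{itemize}
\item[(i)] If $\gamma$ is not positive, or if $\operatorname{Hess}\Psi$ takes a positive value, then $\gamma$ is not critical.
\item[(ii)] If $\gamma$ is positive and $\alpha$ escapes from $\gamma$, then $\gamma$ is critical. The receiver escapes, for instance, when $\operatorname{Hess}\Psi$ is negative definite.
\item[(iii)] If $\gamma$ is transverse to $\eta$, then it is critical if and only if it is positive and $\alpha$ escapes from it.
\end{itemize}
\item[(IV)] $\gamma$ is critical if and only if the arrival time has zero derivative along every variation by causal curves from $P$ to $\alpha$ that respects the interface.
\end{itemize}
\end{thm}
\begin{proof}
(I) This follows from Proposition~\ref{prop:all} and \eqref{eq:follow}.

(II) This is the argument of \cite[Theorem~4.3(I)]{JMPS}. For an admissible variation, $\ell(t)(Z(t))$ vanishes at $t=a$. By \eqref{eq:const} and \eqref{eq:snell}, it vanishes on every leg. As $Z(b)$ is a multiple of $\dot\alpha(s_0)\notin\ker\ell(b)$, we get $Z(b)=0$.

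(III) For (i), it suffices to find a smooth curve in $M\times Q$ through the base point, with $x_N=\alpha(s_0+\omega)$, along which every $\Omega_i$ has zero first derivative and positive second derivative at $\omega=0$. Indeed, Lemma~\ref{lem:arc}(b) and \eqref{eq:follow} then show that $\gamma$ is not critical. In the two choices below, the first derivative of $\Omega_N$ vanishes by \eqref{eq:dPhi}.

If $\gamma$ is not positive, some $\lambda_i$ is negative. Take $k=k_0$, $e_i=R\omega^2$, and $e_l=\omega^2$ for $l\neq i$. By \eqref{eq:dPhi}, the second derivative of $\Omega_N$ is a constant plus $2R|\lambda_i|$, which is positive for large $R$.

If $\operatorname{Hess}\Psi$ takes a positive value, then by openness and homogeneity it does so on a vector of the form $(k',1)$. Take $k(\omega)$ with velocity $k'$, and $e_i=\varepsilon\omega^2$ for all $i$. The second derivative of $\Omega_N$ is $\operatorname{Hess}\Psi(k',1)-2\varepsilon\sum_{i<N}\lambda_i$, which is positive for small $\varepsilon>0$.

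Part (ii) follows from Proposition~\ref{prop:gen} and \eqref{eq:follow}; if the Hessian is negative definite, then $\Psi<0$ on a punctured neighborhood of $(k_0,s_0)$. Part (iii) follows from (i), (ii) and the converse in Proposition~\ref{prop:gen}.

(IV) Suppose that $\gamma$ is critical. By (I) it is a Snell ray. Given a variation by causal curves, apply Lemma~\ref{lem:arc}(c) to each arc of the subdivision. The result is an admissible variation with the same arrival times, so their derivative is zero. The other implication is trivial.
\end{proof}

\begin{exe}\label{ex:flat}
In Minkowski space $\R^{1+2}$, let $m=1$, $P=\{0\}$ and
\[
\alpha(s)=(1+f(s),\cos s,\sin s),\qquad f(0)=f'(0)=0.
\]
The segment $\gamma$ from $0$ to $\alpha(0)$ is orthogonal to $\alpha$, and $W(0,\alpha(s))=(1+f(s))^2-1$. By Lemma~\ref{lem:squares} and \eqref{eq:follow}, $\gamma$ is critical if and only if $f$ takes negative values arbitrarily near $0$. The case $f=0$ is one of the counterexamples in \cite[Remark~4.5]{JMPS}. The ray is critical for $f=-e^{-1/s^2}$ and not critical for $f=e^{-1/s^2}$, although these two receivers have the same Taylor series.
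\end{exe}

\subsection{Wavefronts and extended receivers}
For a timelike receiver, the equation $\Psi(k,s)=0$ defines the arrival time as a function of the broken ray $k$. By \eqref{eq:dPhi}, its Hessian at $k_0$ is a negative multiple of $\mathcal H:=\operatorname{Hess}_{k_0}\Phi(\cdot,q)$. Thus $\mathcal H$ is negative definite exactly when $\gamma$ is a nondegenerate minimizer among these broken rays.

\begin{cor}\label{cor:front}
Let $\gamma$ be a positive Snell ray, transverse to $\eta$ and orthogonal to $\alpha$.
\begin{itemize}
\item[(i)] If $\mathcal H$ takes a positive value, then $\gamma$ is not critical.
\item[(ii)] If $\mathcal H$ is negative definite, the endpoints of the Snell rays close to $\gamma$ form a smooth hypersurface $\Sigma$ through $q$, tangent to $\dot\gamma(b)^\perp$. The ray $\gamma$ is critical if and only if $\alpha(s)$ lies strictly on the past side of $\Sigma$ for values of $s$ arbitrarily close to $s_0$.
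\end{itemize}
\end{cor}
\begin{proof}
Part (i) is contained in Theorem~\ref{thm:main}(III)(i). In case (ii), $\Phi(\cdot,x)$ has a unique critical point $k(x)$ near $k_0$. It is a maximum and depends smoothly on $x$. The function $\phi(x):=\Phi(k(x),x)$ satisfies $d\phi_q=\ell(b)$, so $\{\phi<0\}$ is the past side of the hypersurface $\Sigma:=\{\phi=0\}$. Clearly $\alpha$ fails to escape exactly when $\phi\circ\alpha\geq0$ near $s_0$, and Theorem~\ref{thm:main}(III)(iii) applies.

It remains to identify $\Sigma$. A point lies in $\Sigma$ exactly when it ends a nearby lightlike polygon at which the $d\Omega_i$ are dependent on $M$. By the proof of Lemma~\ref{lem:mult}, nearby Snell rays have this property. Conversely, such a polygon is a Snell ray provided that it has no corner at the auxiliary hypersurfaces $H_i$. At such a vertex the velocities $v,\bar v$ satisfy $\ell_v-c\,\ell_{\bar v}=d\,\chi$, where $c>0$, $d\in\R$, and $\chi$ is a covector with kernel $TH_i$ that is positive on $v$ and $\bar v$. If $v,\bar v$ were not proportional, evaluation on $v$ would give $d<0$, and evaluation on $\bar v$ would give $d>0$.
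\end{proof}

As in \cite{PP98} and \cite[Appendix~A]{JMPS}, we may replace $\alpha$ by a submanifold $B\subset Q_{\mu_m}$ with a submersion $t_B:B\to\R$, and put $\T[\gamma]:=t_B(\gamma(b))$.

\begin{cor}\label{cor:B}
Every tame critical point for $(B,t_B)$ is a Snell ray. Conversely, let $\gamma$ be a Snell ray.
\begin{itemize}
\item[(i)] If $T_qB\not\subset\dot\gamma(b)^\perp$, then $\gamma$ is critical if and only if $\ker(dt_B)_q\subset\dot\gamma(b)^\perp$.
\item[(ii)] If $T_qB\subset\dot\gamma(b)^\perp$ and $\gamma$ is transverse to $\eta$, then $\gamma$ is critical if and only if it is positive and there is no smooth curve $(k,c)$ in $K\times B$ through $(k_0,q)$ with $(t_B\circ c)'(0)\neq0$ and $\Phi(k,c)\geq0$.
\end{itemize}
\end{cor}
\begin{proof}
By definition, $\gamma$ is critical for $(B,t_B)$ if and only if it is critical for every curve $\alpha$ in $B$ through $q$ with $(t_B\circ\alpha)'\neq0$. The first assertion and (ii) now follow from Theorem~\ref{thm:main}.

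For (i), compare the hyperplanes $\ker(dt_B)_q$ and $T_qB\cap\dot\gamma(b)^\perp$ of $T_qB$. If they coincide, no such $\alpha$ is orthogonal to $\gamma$, so $\gamma$ is critical. If they differ, some such $\alpha$ is orthogonal to $\gamma$. Give it a large acceleration along a vector of $T_qB$ on which $\ell(b)>0$. Then $\partial_s^2\Psi>0$, and $\gamma$ is not critical.
\end{proof}

For a single refraction, part (i) is \cite[Theorem~A.4]{JMPS}.

\section{Interfaces that change their causal character}\label{sec:change}
We turn to curves that need not be tame. Let $m=2$ and $\mu_1=1$, so that both refraction and reflection are included. Write $\tau:=\tau_1$, $p:=\gamma(\tau)$, $u:=\dot\gamma(\tau^-)$ and $v:=\dot\gamma(\tau^+)$. Let $z$ be a local defining function of $\eta$, negative on $Q_1$, and let $\eta_0$ be the set of points where $\eta$ is $\C^1$-lightlike.

If the first leg is a cone geodesic orthogonal to $P$, it is a Snell ray with $m=1$ for the extension of $\C^1$ beyond $\eta$. Denote its generating function by $\Phi_1$, defined near $(k_0,p)\in K_1\times Q$.

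\begin{thm}[Fermat's principle without cone-transversality]\label{thm:change}
Let $\gamma\in\N$ satisfy $\dot\gamma(b)\not\perp\dot\alpha(s_0)$.
\begin{itemize}
\item[(I)] If $v^\perp=T_p\eta$, then $\gamma$ is critical if and only if its second leg is a cone geodesic. There is no condition on the first leg.
\item[(II)] Suppose that $u^\perp=T_p\eta\neq v^\perp$ and $(z\circ\gamma)''(\tau^-)\neq0$. Then $\eta_0$ is a hypersurface of $\eta$ near $p$. The curve $\gamma$ is critical if and only if its second leg is a cone geodesic and
\begin{equation}\label{eq:newlaw}
\D\subset v^\perp,
\end{equation}
where $\D\subset T_p\eta_0$ is defined as follows.
\begin{itemize}
\item[(i)] If the first leg is not a cone geodesic orthogonal to $P$, then $\D=T_p\eta_0$.
\item[(ii)] Otherwise, $\D$ consists of those vectors in $T_p\eta_0$ that equal $\dot c(0)$ for some smooth curve $(k,c)$ in $K_1\times\eta$ through $(k_0,p)$ with $\Phi_1(k,c)\geq0$.
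\end{itemize}
\end{itemize}
\end{thm}
\begin{proof}
If the second leg is not a cone geodesic, Lemma~\ref{lem:free} on some interval $[t',b]$, with $t'>\tau$, shows that $\gamma$ is not critical. So assume that it is a geodesic. By \eqref{eq:const} and non-orthogonality, an admissible variation has $Z(b)=0$ if and only if $Z(\tau)\in v^\perp$. This proves (I).

For (II), the second leg can continue any curve $c$ in $\eta$ through $p$. To see this, subdivide it as in \S~\ref{sec:gen}, put $x_0=c(\omega)$, and solve $\Omega_i=\omega^2$ for $x_1,\dots,x_N$, with $x_N$ on $\alpha$. The system is triangular with nonzero diagonal, and Lemma~\ref{lem:arc}(b) applies. It therefore suffices to prove that $\D$ is the set of velocities $\dot c(0)$ of the curves $c$ in $\eta$ followed by the first leg.

Let $h$ be as in \S~\ref{sec:tangent}, for $r=u$. Since $z\circ\gamma<0$ before $\tau$, the hypothesis and \eqref{eq:dh} give $\theta(u)\,dh(u)=(z\circ\gamma)''(\tau^-)<0$. So $\eta_0=\eta\cap\{h=0\}$ is a hypersurface of $\eta$ near $p$. For any variation of the first leg that ends on $\eta$, the functions $z\circ\gamma_\omega$ are strictly concave near $\tau$. Hence the variation respects the interface if and only if
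\begin{equation}\label{eq:side}
dz(\dot\gamma_\omega(\tau^-))\geq0.
\end{equation}
The left side vanishes at $\omega=0$, so \eqref{eq:side} and \eqref{eq:dh} force $\dot c(0)\in T_p\eta_0$. In case (ii), Proposition~\ref{prop:gen} also provides the curve $k$. Thus all the velocities in question belong to $\D$. It remains to realize each element of $\D$.

{\em Case (i).} Near $\tau$, extend $\dot\gamma$ to a lightlike time-dependent field $X_t$, and put $\tilde h(x):=dz(X_\tau(x))$. By \eqref{eq:dh}, $d\tilde h_p=\theta(u)\,dh_p$. So every vector of $T_p\eta_0$ is the velocity of a curve $c$ in $\eta\cap\{\tilde h=0\}$. The integral curves of $X_t$ on $[\tau-\delta,\tau]$ that end at $c(\omega)$ satisfy \eqref{eq:side}. For small $\delta$, the curve $\gamma|_{[a,\tau-\delta]}$ is not a Snell ray, so by Proposition~\ref{prop:all} it follows their initial points.

{\em Case (ii).} Let $(k,c)$ be as in the definition of $\D$. We shall modify $c$ by $O(\omega^2)$. Let $x(\omega)$ be the last vertex of $k(\omega)$. Lemma~\ref{lem:squares} joins $x(\omega)$ to $c(\omega)$, disregarding $\eta$, by a variation that consists of lightlike geodesics $\sigma_\omega$ on some final interval $[t'',\tau]$, with $t''>t_{N-1}$.

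Move $\sigma_\omega(t'')$ along the flow of $T$ for a time $e$, and extend $\dot\sigma_\omega(t'')$ smoothly to lightlike vectors at these points. Let $\sigma_{\omega,e}$ be the resulting geodesics, prolonged slightly beyond $\tau$. For $e\geq0$ we have $W(x(\omega),\sigma_{\omega,e}(t''))\geq0$. So, by Lemma~\ref{lem:squares}, $\gamma|_{[a,t'']}$ follows $\sigma_{\omega,e(\omega)}(t'')$ for any smooth $e(\omega)\geq0$ with $e(0)=0$.

Put $\zeta(\omega,e,t):=z(\sigma_{\omega,e}(t))$. At $(0,0,\tau)$ we have $\zeta_t=0$ and $\zeta_{tt}<0$. Also $\zeta_e\neq0$, because $\ell(\partial_e\sigma)$ is a positive constant by \eqref{eq:const}, and $\ker\ell(\tau^-)=\ker dz$. Solve $\zeta=0$ as $e=E(\omega,t)$. Using \eqref{eq:dh} and $\dot c(0)\in T_p\eta_0$, we find
\[
E(\omega,\tau)=0,\qquad E_t(\omega,\tau)=O(\omega^2),\qquad E_{tt}(0,\tau)\neq0.
\]
Thus $E(\omega,\cdot)$ has a critical point $t_*(\omega)=\tau+O(\omega^2)$, smooth in $\omega$. The function $t\mapsto\zeta_t(\omega,E(\omega,t),t)$ is decreasing near $\tau$ and vanishes at $t_*$.

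If $E_{tt}<0$, take $t(\omega):=t_*(\omega)$, where $E(\omega,\cdot)$ is maximal. If $E_{tt}>0$, take $t(\omega):=\tau-R\omega^2$ with $R$ large. Then $t(\omega)\leq t_*(\omega)$ and $E(\omega,t(\omega))\geq(C_1R^2-C_2R)\,\omega^4$, with $C_1,C_2>0$ independent of $R$. In both cases $e(\omega):=E(\omega,t(\omega))$ is smooth, nonnegative and $O(\omega^2)$.

The geodesic $\sigma_{\omega,e(\omega)}$ meets $\eta$ at the parameter $t(\omega)$, with $\zeta_t\geq0$. Rescale $[t'',t(\omega)]$ affinely to $[t'',\tau]$. The resulting variation of the first leg satisfies \eqref{eq:side}, and its endpoint is $c(\omega)+O(\omega^2)$.
\end{proof}

\begin{rem}
In case (II)(ii), $(k_0,p)$ is a critical point of $\Phi_1|_{K_1\times\eta}$. Restrict its Hessian to $T_{k_0}K_1\times T_p\eta_0$. If this form takes a positive value, then $\D$ contains a nonempty open subset of $T_p\eta_0$. Then \eqref{eq:newlaw} says, as in case (i), that the outgoing ray is orthogonal to the lightlike locus $\eta_0$. If the form is negative definite, then $\D=\{0\}$ and the outgoing direction is unconstrained, as in diffraction at a vertex \cite{Kel}.
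\end{rem}

\begin{exe}[Minimizers that violate Snell's law]\label{ex:fan}
In $\R^3$, let $z:=x-t-(t-1)^2$, $Q_1:=\{z<0\}$ and $Q_2:=\{z>0\}$. Take $P=\{0\}$ and the future cones of
\[
L_1=dt^2-dx^2-dy^2,\qquad L_2=4dt^2-dx^2-dy^2.
\]
A $\C^1$-lightlike curve from $0$ satisfies $x\leq t$, so it can meet $\eta$ only at $p=(1,1,0)$. The segment from $0$ to $p$ does so, with $u=(1,1,0)$ and $u^\perp=T_p\eta$. Continue it by
\[
r\mapsto p+r\,(1,2\cos\varphi,2\sin\varphi),\qquad 0\leq r\leq r_0<2\cos\varphi-1,
\]
for any $|\varphi|<\pi/3$. This segment lies in $Q_2$ for $r>0$. Let $\alpha$ be a short $t$-line through its endpoint, parametrized by $t$.

Every trial curve passes through $p$, so $\gamma$ is a global minimizer of $\T$. However, Snell's law, even as the inclusion in \cite[Theorem~4.3]{JMPS}, would require $T_p\eta\subset v^\perp$. This is impossible, because $u\in T_p\eta$ is $\C^2$-timelike. One incident ray thus produces a whole fan of minimizers. The discussion after \cite[Theorem~5.6]{JMPS} lists this configuration among those without critical points. That comment needs to be amended, although the theorem itself is unaffected.
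\end{exe}

\begin{rem}[Remaining cases]\label{rem:open}
For one interface crossing and a non-orthogonal receiver, Theorems~\ref{thm:main} and \ref{thm:change} settle all curves except those for which $u^\perp=T_p\eta\neq v^\perp$, the interface is not $\C^1$-lightlike near $p$, and the incident contact has order at least three. We do not treat non-tame curves that are orthogonal to the receiver or meet $\eta$ several times. Among tame curves, one borderline case has only the infinite-dimensional criterion of Theorem~\ref{thm:main}(IV): a positive Snell ray tangent to $\eta$ and orthogonal to $\alpha$, for which $\operatorname{Hess}\Psi$ is negative semidefinite and degenerate and $\alpha$ does not escape.
\end{rem}

\appendix
\section{Sums of squares of smooth functions}\label{app:sos}
We use the following theorem of Bony \cite{Bony}: {\em for every integer $m\geq1$, a nonnegative function of class $C^{2m}$ on an interval is a sum of two squares of functions of class $C^m$.} The two functions depend on $m$. The idea is to use more regular decompositions closer to the points where the function is flat, and to glue them.

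\begin{thm}\label{thm:sos}
Every nonnegative $f\in C^\infty(\R)$ with compact support is a sum of six squares of functions in $C^\infty(\R)$. Consequently, the same holds for nonnegative smooth germs, and every nonnegative $f\in C^\infty(\R)$ is a sum of twelve such squares.
\end{thm}
\begin{proof}
Let $A$ be the closed set where $f$ and all its derivatives vanish. Put $O:=\R\setminus A$, a bounded open set, and $d:=\operatorname{dist}(\cdot,A)$. The zeros of $f$ in $O$ are isolated and have finite even order. So, choosing signs suitably on each component, $f=\sigma^2$ on $O$ with $\sigma\in C^\infty(O)$.

For each $m\geq1$, Bony's theorem gives $g_m\in C^{2m}(\R,\R^2)$ with $|g_m|^2=f$. At a point of $A$, the function $|g_m|$ vanishes to infinite order, so the derivatives of $g_m$ of order at most $2m$ vanish there. As $g_m$ has compact support, Taylor's formula gives
\begin{equation}\label{eq:flat}
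|g_m^{(j)}|\leq C_m\,d^{\,2m-j},\qquad 0\leq j\leq2m.
\end{equation}

\medskip\noindent(a) {\em A partition into shells.}
For $r>0$, let $\vartheta_r$ be $\pi/2$ times the indicator function of $\{d\geq2r\}$, mollified at scale $r$. Then $\vartheta_r=0$ on $\{d\leq r\}$ and $\vartheta_r=\pi/2$ on $\{d\geq3r\}$. On $O$ we have $|\vartheta_r^{(j)}|\leq B_jd^{-j}$, with $B_j$ independent of $r$. Given positive numbers $r_1\leq1$ and $r_{m+1}\leq r_m/4$, put
\[
\chi_0:=\sin\vartheta_{r_1},\qquad\chi_m:=\cos\vartheta_{r_m}\,\sin\vartheta_{r_{m+1}}\quad(m\geq1).
\]
Each $\chi_m$ has compact support in $O$. Since $\chi_m^2=\sin^2\vartheta_{r_{m+1}}-\sin^2\vartheta_{r_m}$ for $m\geq1$, we have $\sum\chi_m^2=1$ on $O$. Moreover, $\chi_m\chi_l=0$ if $|m-l|\geq2$.

The bounds on $d^j|\chi_m^{(j)}|$ depend only on $j$, and $d\leq3r_m$ on the support of $\chi_m$ for $m\geq1$. By \eqref{eq:flat} and the Leibniz rule, $\|\chi_mg_m\|_{C^m}\leq C_m'\,r_m^m$, where $C_m'$ does not depend on the sequence $(r_l)$. Choose this sequence so that
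\begin{equation}\label{eq:small}
\|\chi_mg_m\|_{C^m}<2^{-m},\qquad m\geq1.
\end{equation}

\medskip\noindent(b) {\em Smoothing on one shell.}
For $m\geq1$, we construct $G_m\in C_c^\infty(O,\R^3)$ with
\begin{equation}\label{eq:Gm}
|G_m|^2=\chi_m^2f,\qquad\|G_m\|_{C^m}<2^{-m}.
\end{equation}
Let $Z$ be the finite set of zeros of $\sigma$ of order greater than $m$ in the support of $\chi_m$. For small $\delta>0$, let $\varphi$ be a smooth function that equals $\pi/2$ within distance $\delta$ of $Z$, vanishes beyond distance $2\delta$, and satisfies $\varphi^{(j)}=O(\delta^{-j})$. The map
\[
\tilde G:=\chi_m\,(g_m\cos\varphi,\ \sigma\sin\varphi)
\]
satisfies $|\tilde G|^2=\chi_m^2f$. Within distance $2\delta$ of $Z$, the $j$-th derivatives of $g_m$ and $\sigma$ are $O(\delta^{m+1-j})$ for $j\leq m$. Hence $\tilde G\to(\chi_mg_m,0)$ in $C^m$ as $\delta\to0$. By \eqref{eq:small}, we can fix $\delta$ with $\|\tilde G\|_{C^m}<2^{-m}$.

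On the support of $\chi_m\cos\varphi$, every zero $x_0$ of $\sigma$ has some order $k\leq m$. There $g_m=O(|x-x_0|^k)$, so $g_m/(x-x_0)^k$ is of class $C^{2m-k}$, and hence of class $C^m$. Therefore $g_m/\sigma$ extends to a $C^m$ map into the unit circle on a neighborhood of that support. Mollifying and normalizing, we approximate it in $C^m$ on that support by a smooth map $w$ into the unit circle. If the approximation is close enough,
\[
G_m:=\chi_m\,\sigma\,(w\cos\varphi,\ \sin\varphi)
\]
satisfies \eqref{eq:Gm}.

\medskip\noindent(c) {\em Summation.}
Put $G_0:=(\chi_0\sigma,0,0)$. All the $G_m$ are smooth, and $\|G_m\|_{C^k}<2^{-m}$ for $m\geq\max(k,1)$. So the two series
\[
G_{\rm even}:=\sum_{m\text{ even}}G_m,\qquad G_{\rm odd}:=\sum_{m\text{ odd}}G_m
\]
converge in every $C^k$ norm, and define smooth maps $\R\to\R^3$. At each point, at most one term of each series is nonzero. Hence
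\[
|G_{\rm even}|^2+|G_{\rm odd}|^2=\sum_m\chi_m^2f=f
\]
on $O$, and both sides vanish on $A$.

For a germ, multiply by a cutoff function. For a general $f$, take smooth functions $\beta_j$ supported in $(j-1,j+1)$, $j\in\mathbb Z$, with $\sum\beta_j^2=1$. Decompose each $\beta_j^2f$, and group the terms by the parity of $j$.
\end{proof}

\end{document}
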